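\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\simq}{\sim_{\mathbb{Q}}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A short proof of the existence of pl-flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and M\textsuperscript{c}Kernan that finite
generation in dimension $n-1$ yields pl-flips in dimension $n$. Only finite generation for
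rational boundaries is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The proof in \cite{BCHM10} that canonical rings are finitely generated is an induction on
the dimension. One of its steps, due to Hacon and M\textsuperscript{c}Kernan \cite{HM10},
constructs pl-flips. This note gives a short proof of that step. It links the two
statements below, and a subscript on either of them indicates the dimension.

\setcounter{theorema}{6}
\begin{theorema}\label{t_G}
Let $T\to Z$ be a projective birational morphism from a smooth variety of dimension $n$ to
a normal affine variety. Let $(T,\Theta=A+B)$ be a klt pair, where $A$ and $B$ are
effective $\Q$-divisors and $A$ is ample.

Then the ring $R(T,K_T+\Theta)$ is finitely generated.
\end{theorema}

\setcounter{theorema}{0}
\begin{theorema}\label{t_A}
Every pl-flipping contraction of a variety of dimension $n$ has a flip.
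\end{theorema}

Our result is:

\begin{theorem}\label{t_main}
If Theorem~\ref{t_G}$_{n-1}$ holds, then so does Theorem~\ref{t_A}$_n$.
\end{theorem}

The main theorem of \cite{HM10}, Theorem~1.2 there, draws the same conclusion from a
stronger hypothesis, called Theorem~F$_{n-1}$. Theorem~F is about $\Q$-factorial klt pairs
$(T,A+B)$, projective over a normal affine variety, where $A\geq0$ is an ample
$\Q$-divisor, $B\geq 0$ is an $\mathbb{R}$-divisor and $K_T+A+B$ is pseudo-effective. Its
first part provides a log terminal model and, if the boundary is rational, finite
generation. Its second and third parts control base loci as the boundary varies. On a
variety that is birational over an affine base every Cartier divisor is equivalent to an
effective one, so Theorem~\ref{t_G} is a special case of the first part. Thus
\eqref{t_main} contains the implication F$_{n-1}\Rightarrow{}$A$_n$, and it can take the
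place of that implication in \cite{BCHM10}.

The strategy of restricting to a divisor, and the use of Diophantine approximation, are
due to Shokurov \cite{Shokurov03}. Hacon and M\textsuperscript{c}Kernan \cite{HM05,HM10}
carried this strategy out in all dimensions, lifting sections by the method of Siu
\cite{Siu98} and Kawamata \cite{Kawamata99}. The simplest treatment of lifting known to us
is that of Cascini and Lazi\'c \cite[\S3]{CL12}, which needs no asymptotic multiplier
ideals. It is the closest antecedent of our \S\ref{s_lift}. For other treatments see
\cite{Ambro06,EP12}, and see \cite{DHP13} for an analytic extension theorem with no ample
part in the boundary.

We fix terminology as in \cite{HM10} and then describe the argument.

\begin{definition}
Let $(X,\Delta)$ be a $\Q$-factorial plt pair, where $\Delta$ is a $\Q$-divisor and
$S=\rd{\Delta}$ is a prime divisor. A \textbf{pl-flipping contraction} is a small
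projective birational morphism $f\colon X\to Z$ to a normal variety such that
$\rho(X/Z)=1$ and both $-(K_X+\Delta)$ and $-S$ are $f$-ample.

Its \textbf{flip} is a small projective birational morphism $g\colon X^+\to Z$ from a
normal variety such that $\rho(X^+/Z)=1$ and the strict transform of $K_X+\Delta$ is
$\Q$-Cartier and $g$-ample.
\end{definition}

Take $Z$ affine and pass to a suitable log resolution $Y$, on which $\Delta$ is replaced by
$T+\Gamma$, with $T$ the strict transform of $S$. Put $\Omega=\Gamma|_T$. By Shokurov's
reduction \eqref{t_shokurov}, the flip exists if the sections of multiples of $K_T+\Omega$
that lift to $Y$ form a finitely generated algebra $R$.

Not every section lifts. Here is a local form of an example in \cite{HM10}. Let $Y$ be the
blow-up of $\mathbb{A}^2$ at a point, let $T$ be the strict transform of a line through
the point, and let $\Gamma=\frac12E$, where $E$ is the exceptional curve. A section of
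$2m(K_T+\Omega)$ lifts exactly when it vanishes to order at least $m$ at $T\cap E$.

The general picture is similar. A section $\sigma$ lifts if and only if
\[
v_i(\sigma)\geq\varphi_i\deg\sigma\qquad\text{for all } i,
\]
where the $v_i$ are the orders of vanishing along the components of $\Omega$ and the
$\varphi_i$ are certain real numbers. If the $\varphi_i$ are rational, then $R$ is the
log canonical ring of a klt pair on $T$, and we are done. Our proof is shorter than the
earlier ones at two points.

The first is rationality. In the proofs known to us it comes from further information in
dimension $n-1$: the minimal model program or Zariski decompositions for real boundaries
\cite{HM05,Ambro06,BP09}, the last two parts of Theorem~F \cite{HM10}, or finite
generation of multigraded adjoint rings \cite{CL12}. We use no inductive hypothesis here.
We discard the redundant inequalities, and show that each remaining $\varphi_i$ is
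rational. Some section violates the $i$th inequality and no other. If $\varphi_i$ were
irrational, then by taking a power and multiplying by a function we could make the
violation as small as we please. But a section that violates the inequalities only slightly
does lift. The only number theory needed is that the multiples of one irrational number are
dense modulo one. We have not found this argument in the literature.

The second is lifting. Since $Y\to Z$ is birational, the vanishing theorem applies with no
ample summand, so the boundary is never perturbed. We also run Siu's induction directly on
$Y$, rounding one boundary on $Y$ and a smaller one on $T$. In \cite{HM10} and \cite{CL12}
one first resolves a pluricanonical linear system, lifts on the resulting model, and then
descends. That step is no longer needed.

Sections \ref{s_lift} and \ref{s_rational}, which contain the substance of the proof, use
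only resolution of singularities, Bertini's theorem and Kawamata--Viehweg vanishing. They
treat birational morphisms only, which is all that flips require. We do not reprove the
lifting theorems of \cite{HM10,CL12} for arbitrary projective morphisms.

\section{Notation and conventions}

Varieties are defined over $\mathbb{C}$, and singularities of pairs are as in
\cite{KM98}. A divisor is integral unless it is called a $\Q$-divisor. The
coefficientwise minimum of $C$ and $C'$ is written $C\wedge C'$. We say that a
$\Q$-divisor contains a subvariety if its support does. The \emph{strata} of a reduced
simple normal crossings divisor are its components and the irreducible components of their
intersections. A general member of a very ample system is a general member of a
finite-dimensional very ample subsystem.

We put $R(X,D)=\bigoplus_{m\geq0}H^0(X,\rd{mD})$. For a graded ring $R$, the $d$th
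\emph{truncation} is $R_{(d)}=\bigoplus_{m\geq 0}R_{md}$. Finite generation is meant over
$\mathbb{C}$, or equivalently over the coordinate ring of the affine base.

Let $S\subset X$ be a prime divisor and let $L$ be a Cartier divisor on $X$. A section of
$\OO_S(L)$ \emph{lifts} if it is the restriction of a global section of $\OO_X(L)$. We
write $|L|_S$ for the set of restrictions to $S$ of the members of $|L|$ that do not
contain $S$. The sections of the multiples of $L$ that lift form the \emph{restricted
algebra}
\[
R_S(X,L)=\bigoplus_{m\geq0}H^0(X,mL)/H^0(X,mL-S).
\]

Besides resolution of singularities and Bertini's theorem, we quote three standard results.

\begin{theorem}[{Vanishing, \cite[2.68]{KM98}}]\label{t_kv}
Let $W\to Z$ be a projective birational morphism, with $W$ smooth and $Z$ affine. Let $M$
be a divisor with $M\simq K_W+F$, where the $\Q$-divisor $F$ has simple normal crossings
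support and coefficients in $[0,1)$.

Then $H^1(W,M)=0$.
\end{theorem}

\begin{theorem}[{Base point freeness, \cite[3.24]{KM98}}]\label{t_bpf}
Let $(X,\Delta)$ be a klt pair, let $f\colon X\to Z$ be a projective morphism, and let $L$
be an $f$-nef Cartier divisor such that $L-(K_X+\Delta)$ is $f$-ample.

Then $mL$ is $f$-free for all $m\gg0$.
\end{theorem}

\begin{lemma}[{\cite[6.2]{KM98}}]\label{l_proj}
Let $B$ be a Weil divisor on a normal variety $Z$ such that the sheaf of $\OO_Z$-algebras
$\bigoplus_{m\geq0}\OO_Z(mB)$ is finitely generated.

Then there is a small projective birational morphism $g\colon X^+\to Z$, with $X^+$ normal,
such that the strict transform of $B$ is $\Q$-Cartier and $g$-ample.
\end{lemma}

\section{Preliminary results}

Everything in this section is known, and the proofs are included for completeness. The
principal item is Shokurov's reduction \cite{Shokurov03}; compare \cite[3.2]{HM10}.

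\begin{theorem}\label{t_shokurov}
Let $f\colon X\to Z$ be a pl-flipping contraction for $(X,\Delta)$, let $S=\rd\Delta$, and
let $k>0$ be an integer such that $L=k(K_X+\Delta)$ is Cartier.

If $R_S(f^{-1}(U),L)$ is finitely generated for every affine open set $U\subset Z$ that
meets $f(S)$, then $f$ has a flip.
\end{theorem}

\begin{lemma}\label{l_trunc}
Let $R=\bigoplus_{m\geq0}R_m$ be a graded domain and let $d>0$.

If one of $R$ and $R_{(d)}$ is finitely generated, then so is the other.
\end{lemma}
\begin{proof}
Suppose that homogeneous elements $x_1,\dots,x_a$ generate $R$. Then $R_{(d)}$ is generated
by the $x_i^d$ and those monomials in $R_{(d)}$ whose exponents are all less than $d$.
Conversely, suppose that $R_{(d)}$ is finitely generated, and let $M=\bigoplus_mR_{md+r}$,
where $0\leq r<d$. If $x\in M$ is nonzero, multiplication by $x^{d-1}$ identifies $M$ with
an ideal of $R_{(d)}$. So $R$ is a finite $R_{(d)}$-module.
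\end{proof}

\begin{proof}[Proof of \eqref{t_shokurov}]
Let $G$ be a $\Q$-divisor on $X$. As $\rho(X/Z)=1$, there is $c\in\Q$ such that $G-cS$ is
numerically trivial over $Z$. For small $\epsilon>0$ the pair $(X,\Delta-\epsilon S)$ is
klt and $-(K_X+\Delta-\epsilon S)$ is $f$-ample. By \eqref{t_bpf} a multiple of $G-cS$ is
$f$-free, and hence is a pullback from $Z$. Thus
\begin{equation}\label{e_rank}
G\simq cS+f^*M\qquad\text{for some $\Q$-Cartier $M$ on $Z$.}\tag{$\dagger$}
\end{equation}
For $G=K_X+\Delta$ we have $c>0$.

We show that $\bigoplus_mf_*\OO_X(mS)=\bigoplus_m\OO_Z(mf_*S)$ is finitely generated. This
is a local question, and it is trivial away from $f(S)$. So, for this paragraph only, we
may assume that $Z$ is affine, that $R_S(X,L)$ is finitely generated, and that $aL\sim bS$
for some positive integers $a$ and $b$. The graded ring
\[
Q=\bigoplus_{m\geq0}H^0(X,mS)/H^0(X,(m-1)S)
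\]
is a domain, because orders of poles along $S$ add. We have $Q_{(b)}\cong R_S(X,L)_{(a)}$,
so $Q$ is finitely generated by \eqref{l_trunc}. Lift a finite set of homogeneous
generators of $Q$ to $R(X,S)$, and adjoin the element $1\in H^0(X,S)$ of degree one. By
induction on the degree, these elements generate $R(X,S)$ over $H^0(Z,\OO_Z)$.

Now \eqref{l_proj} gives a small morphism $g\colon X^+\to Z$ such that the strict
transform $S^+$ of $S$ is $g$-ample. As $X$ and $X^+$ are isomorphic in codimension one,
\eqref{e_rank} carries over to $X^+$. Hence the strict transform of $K_X+\Delta$ is
$\Q$-Cartier and $g$-ample, and $\rho(X^+/Z)\leq1$. If $g$ were an isomorphism, then $f_*S$
would be $\Q$-Cartier and $S=f^*f_*S$ would be numerically trivial over $Z$, which it is
not. So $\rho(X^+/Z)=1$.
\end{proof}

The next lemma is a version of \cite[2.36]{KM98}.

\begin{lemma}\label{l_disjoint}
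Let $(X,\Delta)$ be a plt pair, where $\Delta$ is a $\Q$-divisor and $S=\rd\Delta$ is
prime. For a log resolution $\mu\colon Y\to X$, let $T$ be the strict transform of $S$ and
write
\[
K_Y+T+\Gamma=\mu^*(K_X+\Delta)+E,
\]
where $\Gamma$ and $E$ are effective and have no component in common.

Then $\rd\Gamma=0$, $E$ is exceptional, and $\mu$ can be chosen so that the components of
$\Gamma$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Only the last assertion needs an argument. Among the pairs of components of $\Gamma$ that
meet, take one whose coefficients $a$ and $b$ have the largest sum, and blow up the
intersection. The new divisors have coefficient $a+b-1<\min(a,b)$ in $\Gamma-E$. By
maximality, any component of $\Gamma$ that meets one of them has coefficient at most
$\max(a,b)$. So we have removed one pair with sum $a+b$ and created only pairs with smaller
sum. The denominators of the coefficients stay bounded, so the process ends.
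\end{proof}

\begin{lemma}\label{l_mix}
Let $C$ be a reduced simple normal crossings divisor on a smooth variety $T$, and let
$C'\geq0$ be a $\Q$-divisor that contains no stratum of $C$.

Then $(T,(1-\epsilon)C+\epsilon C')$ is klt for all sufficiently small $\epsilon>0$.
\end{lemma}
\begin{proof}
It is enough to check finitely many divisors on a log resolution of $(T,C+C')$. The log
discrepancy of each is an affine function of $\epsilon$, and it is nonnegative at
$\epsilon=0$. If it is zero there, then the centre of the divisor is a stratum of $C$. This
centre is not contained in $C'$, so the function is positive at $\epsilon=1$.
\end{proof}

\begin{lemma}\label{l_eff}
Let $\pi\colon Y\to Z$ be a projective birational morphism of normal varieties, with $Z$
affine, and let $N$ be a Cartier divisor on $Y$.

Then $|N|$ is not empty, and its fixed components are $\pi$-exceptional.
\end{lemma}
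\begin{proof}
The sheaf $\pi_*\OO_Y(N)$ is globally generated. So $\OO_Y(N)$ is generated by global
sections on the open set where $\pi$ is an isomorphism, and this set meets every prime
divisor that is not exceptional.
\end{proof}

\section{Lifting sections}\label{s_lift}

Throughout this section and the next we keep the following data:
\begin{itemize}
\item a projective birational morphism $\pi\colon Y\to Z$, with $Y$ smooth and $Z$ normal
and affine;
\item a prime divisor $T\subset Y$ that is not $\pi$-exceptional;
\item a $\Q$-divisor $\Gamma\geq0$ that does not contain $T$, such that $\rd\Gamma=0$,
the support of $T+\Gamma$ has simple normal crossings, and the components of $\Gamma$ are
pairwise disjoint;
\item an integer $k>0$ such that $k\Gamma$ is integral.
\end{itemize}
Put $D=K_Y+T+\Gamma$ and $\Omega=\Gamma|_T$. Then $(T,\Omega)$ is klt, $\Supp\Omega$ is
smooth, and $\rd{r\Gamma}|_T=\rd{r\Omega}$ for every integer $r$. For a multiple $m\geq 0$
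of $k$, let
\[
V_m=H^0(T,\OO_T(mD))=H^0(T,m(K_T+\Omega)),
\]
and let $R_m\subset V_m$ be the space of sections that lift to $Y$. Unless stated otherwise,
the degree $m$ is positive.

We prove the following birational counterpart of \cite[6.3]{HM10} and \cite[3.4]{CL12}.

\begin{theorem}\label{t_lift}
Let $\sigma\in V_m$ be nonzero. Suppose that there is an effective $\Q$-divisor
$B\simq mD$, not containing $T$, such that
\[
B|_T\wedge m\Omega\leq\ddiv\sigma.
\]

Then $\sigma\in R_m$.
\end{theorem}

The vanishing theorem is used only in the next lemma. It is \cite[3.2]{CL12}, with the nef
and big summand taken to be zero.

\begin{lemma}\label{l_step}
Let $N$ be a divisor on $Y$ and let $\sigma$ be a nonzero section of $\OO_T(N)$. Suppose
that $N\simq K_Y+T+G$, where $G\geq0$ is a $\Q$-divisor that does not contain $T$, and
that
\[
G|_T\leq\ddiv\sigma+C
\]
for some klt pair $(T,C)$.

Then $\sigma$ lifts.
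\end{lemma}
\begin{proof}
Let $\mu\colon W\to Y$ be a log resolution of $(Y,T+G)$, let $T'$ be the strict transform
of $T$, and let $\nu\colon T'\to T$ be the induced map. Define $F$ by
$K_W+T'+F=\mu^*(K_Y+T+G)$. By adjunction,
\[
\rd F|_{T'}\leq F|_{T'}=\nu^*(G|_T)-K_{T'/T}\leq\nu^*\ddiv\sigma+(\nu^*C-K_{T'/T}).
\]
The last bracket has coefficients less than one, as $(T,C)$ is klt. Since $\rd F|_{T'}$ and
$\nu^*\ddiv\sigma$ are integral, it follows that $\rd F|_{T'}\leq\nu^*\ddiv\sigma$. In other
words, $\nu^*\sigma$ is a section of $\OO_{T'}(M)$, where $M=\mu^*N-\rd F$.

We have $M-T'\simq K_W+\{F\}$, so $H^1(W,M-T')=0$ by \eqref{t_kv}. Hence $\nu^*\sigma$
lifts to $H^0(W,M)$. This space is contained in $H^0(Y,N)$, because
$\mu_*\rd F=\rd G\geq0$.
\end{proof}

It follows that a section lifts as soon as it lifts approximately. This is the idea of
\cite[4.1]{HM10}.

\begin{lemma}\label{l_approx}
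Let $\sigma\in V_m$ be nonzero. Suppose that there is an effective $\Q$-divisor
$G\simq mD$, not containing $T$, such that $G|_T=\ddiv\sigma+P$, where $P\geq0$ and
$(T,\Omega+P)$ is klt.

Then $\sigma\in R_m$.
\end{lemma}
\begin{proof}
Put $G'=\Gamma+\frac{m-1}{m}G$. Then $mD\simq K_Y+T+G'$ and
$G'|_T\leq\ddiv\sigma+\Omega+P$, so \eqref{l_step} applies.
\end{proof}

To prove \eqref{t_lift} we lift all powers of $\sigma$ after one fixed twist. This is Siu's
induction \cite{Siu98}, in the one-tower form of \cite{Paun07}. The averaging of two
divisors in the inductive step follows \cite[3.3]{CL12}.

\begin{proof}[Proof of \eqref{t_lift}]
Put $\Sigma=\ddiv\sigma$ and $\Psi=\Omega-\Omega\wedge\frac1m\Sigma$. Then
$0\leq\Psi\leq\Omega$, the divisor $m\Psi$ is integral, and $\Sigma\geq m\Omega-m\Psi$.
Along a component of $\Psi$ the coefficient of $\Sigma$ is less than that of $m\Omega$, so
by hypothesis it is at least that of $B|_T$. We can therefore write
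\[
B|_T\leq\Sigma+F,
\]
where $F\geq0$ contains no component of $\Psi$.

Choose a very ample divisor $H$ on $Y$, general in its linear system, and put
\[
N_r=r(K_Y+T)+\rd{r\Gamma}+H\qquad(0\leq r\leq m).
\]
We take $H$ so positive that, for $0\leq r<m$, the divisor $N_{r+1}-K_Y-T$ is ample on $Y$
and $rK_T+\rd{r\Psi}+H|_T$ is very ample on $T$. Let $U_r$ be a general member of the
latter linear system, where for $r=0$ we take $U_0=H|_T$.

Since $\Supp\Psi$ is smooth, $C_r=U_r+\ru\Psi$ is a reduced simple normal crossings
divisor. Its strata are the components of $\Psi$, of $U_r$, and of $U_r\cap\Supp\Psi$. None
of them lies in $F$, because $F$ contains no component of $\Psi$ and $U_r$ is general. By
ampleness there is an effective $\Q$-divisor
\[
A_r\simq N_{r+1}-K_Y-T
\]
that contains neither $T$ nor any stratum of $C_r$. Finally, put
\[
P_r=U_r+\rd{r\Omega}-\rd{r\Psi}\quad(0\leq r<m),\qquad P_m=\Sigma+U_0.
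\]
For every $0\leq r\leq m$ we have $P_r\sim N_r|_T$ and
$P_r\geq\rd{r\Omega}-\rd{r\Psi}\geq0$.

\begin{claim}\label{c_tower}
$l\Sigma+P_r\in|lmD+N_r|_T$ for all integers $l\geq0$ and $0\leq r\leq m$.
\end{claim}
\begin{proof}[Proof of \eqref{c_tower}]
The case $(l,r)=(0,0)$ holds because $P_0=H|_T$. The case $(l,m)$ is the same statement as
the case $(l+1,0)$. So it is enough to pass from $(l,r)$ to $(l,r+1)$ when $r<m$.

Let $G\in|lmD+N_r|$ restrict to $l\Sigma+P_r$. Put $N=lmD+N_{r+1}$ and
$\Sigma'=l\Sigma+P_{r+1}$, so that $\Sigma'$ is the divisor of a section of $\OO_T(N)$.
Consider
\[
G_1=G+\rd{(r+1)\Gamma}-\rd{r\Gamma}\qquad\text{and}\qquad G_2=lB+A_r.
\]
Both are effective, neither contains $T$, and both are $\Q$-linearly equivalent to
$N-K_Y-T$. On $T$ we have
\begin{align*}
G_1|_T-\Sigma'&=U_r-\rd{r\Psi}+\rd{(r+1)\Omega}-P_{r+1}\\
&\leq U_r+\rd{(r+1)\Psi}-\rd{r\Psi}\leq C_r,\\
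G_2|_T-\Sigma'&\leq lF+A_r|_T.
\end{align*}
The divisor $C'=lF+A_r|_T$ contains no stratum of $C_r$. By \eqref{l_mix} there is a
rational number $0<\epsilon<1$ such that $(T,(1-\epsilon)C_r+\epsilon C')$ is klt. Applying
\eqref{l_step} to $(1-\epsilon)G_1+\epsilon G_2$ gives $\Sigma'\in|N|_T$.
\end{proof}

By \eqref{l_eff} there is a divisor $H'\in|-H|$ that does not contain $T$. Choose $l>0$ so
large that $(T,\Omega+P)$ is klt, where $P=\frac1l(H+H')|_T$. The case $r=0$ of
\eqref{c_tower} gives $G\in|lmD+H|$ with $G|_T=l\Sigma+H|_T$. Then
$\frac1l(G+H')\simq mD$ restricts to $\Sigma+P$, and $\sigma\in R_m$ by \eqref{l_approx}.
\end{proof}

\section{Rationality of the restricted algebra}\label{s_rational}

We keep the data of \S\ref{s_lift}. The next result plays the role of \cite[7.1]{HM10}, but
it assumes nothing in lower dimension.

\begin{theorem}\label{t_rational}
There is a $\Q$-divisor $\Theta$ on $T$, with $0\leq\Theta\leq\Omega$, such that for every
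positive multiple $m$ of $k$ the subspace $R_m\subset V_m$ is equal to
\[
H^0(T,\rd{m(K_T+\Theta)}).
\]
\end{theorem}

Write $\Omega=\sum\omega_iE_i$, where the $E_i$ are the components of $\Omega$. Let $v_i$
be the order of vanishing of a section along $E_i$, with $v_i(0)=\infty$, and put
\[
\varphi_i=\min\Bigl(\omega_i,\ \inf\bigl\{v_i(\tau)/d\ :\ d>0,\ k\mid d,\ 0\neq\tau\in
R_d\bigr\}\Bigr).
\]
Note that $R_k\neq0$ by \eqref{l_eff}.

Since $T$ is not exceptional, $\pi(\Supp\Omega)$ is a proper closed subset of the affine
variety $\pi(T)$. So there is a nonzero regular function $h$ on $T$ with $v_i(h)>0$ for all
$i$. Fix an integer $N>0$ such that $(T,\Omega+\frac1N\ddiv h)$ is klt. Then, for every
degree $m$ and every $\sigma\in V_m$,
\begin{equation}\label{e_root}
\sigma^Nh\in R_{Nm}\quad\Longrightarrow\quad\sigma\in R_m.\tag{$*$}
\end{equation}
Indeed, if $\sigma\neq0$, take the divisor of a lift of $\sigma^Nh$, divide it by $N$, and
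apply \eqref{l_approx}. What matters is that $N$ does not depend on $\sigma$ or $m$.

\begin{lemma}\label{l_criterion}
A section $\sigma\in V_m$ belongs to $R_m$ if and only if $v_i(\sigma)\geq m\varphi_i$ for
all $i$.
\end{lemma}
\begin{proof}
The inequalities are necessary by the definition of $\varphi_i$. Suppose that
$\sigma\neq0$ satisfies them, and put $\rho=\sigma^Nh$ and $j=Nm$. Then
$v_i(\rho)>j\varphi_i$ for all $i$.

For each $i$ with $\varphi_i<\omega_i$, choose a nonzero $\tau_i\in R_{d_i}$ with
$v_i(\tau_i)/d_i<v_i(\rho)/j$. After taking powers, we may assume that all the $\tau_i$ have
the same degree $d$. Let $\tau$ be a general linear combination of them, so that
$v_i(\tau)\leq v_i(\tau_i)$. If there is no such $i$, let $d=k$ and let $\tau\in R_k$ be any
nonzero element. Let $B\simq jD$ be $j/d$ times the divisor of a lift of $\tau$.

If $\varphi_i<\omega_i$, then the coefficient of $E_i$ in $B|_T$ is less than $v_i(\rho)$.
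If $\varphi_i=\omega_i$, then $j\omega_i<v_i(\rho)$. Hence
$B|_T\wedge j\Omega\leq\ddiv\rho$. So $\rho\in R_j$ by \eqref{t_lift}, and $\sigma\in R_m$
by \eqref{e_root}.
\end{proof}

\begin{proof}[Proof of \eqref{t_rational}]
By \eqref{l_criterion} we can choose a minimal set of indices $I$, possibly empty, such that
for all positive multiples $m$ of $k$,
\begin{equation}\label{e_cut}
R_m=\{\,\sigma\in V_m\ :\ v_i(\sigma)\geq m\varphi_i\text{ for all }i\in I\,\}.\tag{$**$}
\end{equation}
It is enough to show that $\varphi_i$ is rational for every $i\in I$, since we can then take
$\Theta=\Omega-\sum_{i\in I}\varphi_iE_i$.

Suppose that $i\in I$ and that $\varphi_i$ is irrational. As $I$ is minimal, there are a
degree $m$ and a section $\sigma\in V_m$ that violates the $i$th inequality in
\eqref{e_cut} and satisfies all the others. The number
\[
\alpha=\frac{m\varphi_i-v_i(\sigma)}{v_i(h)}
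\]
is positive and irrational. So there is an integer $p>0$ with $0<\{p\alpha\}<1/N$. Put
\[
\rho=\sigma^p\,h^{\rd{p\alpha}}\in V_{pm}.
\]
Then
\[
v_i(\rho)=pm\varphi_i-\{p\alpha\}\,v_i(h)<pm\varphi_i,
\]
so $\rho\notin R_{pm}$. On the other hand,
\[
v_i(\rho^Nh)=Npm\varphi_i+(1-N\{p\alpha\})\,v_i(h)>Npm\varphi_i.
\]
The other inequalities in \eqref{e_cut} hold for $\rho^Nh$, because they hold for $\sigma$
and $h$ is regular. Hence $\rho^Nh\in R_{Npm}$, and \eqref{e_root} gives $\rho\in R_{pm}$.
This is a contradiction.
\end{proof}

\section{Proof of (\ref{t_main})}

\begin{proof}[Proof of \eqref{t_main}]
Let $f\colon X\to Z$ be a pl-flipping contraction for $(X,\Delta)$, with $\dim X=n$. Put
$S=\rd\Delta$ and choose $k>0$ such that $L=k(K_X+\Delta)$ is Cartier. By
\eqref{t_shokurov}, we may replace $Z$ by an affine open set that meets $f(S)$, and we must
show that $R_S(X,L)$ is finitely generated.

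Choose $\mu\colon Y\to X$, $T$, $\Gamma$ and $E$ as in \eqref{l_disjoint}, and put
$\pi=f\circ\mu$. The divisors $k\Gamma$ and $kE$ are integral, and $T$ is not
$\pi$-exceptional because $f$ is small. So we are in the situation of \S\ref{s_lift}. As
$E$ is effective and exceptional, $H^0(Y,mD)=H^0(X,m(K_X+\Delta))$ whenever $k$ divides
$m$, and a section vanishes on $T$ exactly when it vanishes on $S$. Hence
\[
R_S(X,L)\cong R=\bigoplus_{m\geq0,\ k\mid m}R_m.
\]
By \eqref{t_rational} there is a $\Q$-divisor $\Theta$, with $(T,\Theta)$ klt, such that
the subring $R$ of $R'=R(T,k(K_T+\Theta))$ is equal to $R'$ in every positive degree.

The ring $R'_0=H^0(T,\OO_T)$ is a finite $R_0$-module, the variety $Z'=\Spec R'_0$ is
normal, and $T\to Z'$ is projective and birational. Let $A\geq0$ be an ample divisor on
$T$. By \eqref{l_eff} there is a divisor $B\in|-A|$. For a small rational $\epsilon>0$, the
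boundary
\[
\Theta'=\epsilon A+(\Theta+\epsilon B)\simq\Theta
\]
is klt, so $R(T,K_T+\Theta')$ is finitely generated by Theorem~\ref{t_G}$_{n-1}$. This ring
and $R'$ have isomorphic truncations. Therefore $R'$ is finitely generated, by
\eqref{l_trunc}.

Finally, let $x_1,\dots,x_a$ be homogeneous elements of positive degree that generate $R'$
over $R'_0$, and let $y_1=1,y_2,\dots,y_b$ generate $R'_0$ as an $R_0$-module. Then the
products $x_iy_j$ generate $R$ over $R_0$.
\end{proof}

\end{document}
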